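\documentclass[a4paper,prl,twocolumn,floatfix,footinbib]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Edge tunneling and the size dependence of conduction across
nanometer-scale metal-semiconductor interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive upper and lower bounds on the zero-bias conductance of a
small, flat Schottky contact from the three-dimensional
Schr\"odinger equation. The two bounds share their leading
exponent, which is found explicitly. It is set by tunneling at the
edge and initially grows with decreasing radius $a$ as $a^{-2/3}$,
whereas the spherical model gives $a^{-2}$. For a disc with the
parameters of the CoSi$_2$/Si(111) experiment, the conductance stays
below $10^3$ times the thermionic value. Narrowing of the barrier of
a disc therefore cannot by itself explain the reported factor of
$\sim 10^4$.
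\end{abstract}

\maketitle

Nanometer-sized Schottky contacts often conduct far better than
their area suggests. Smit, Rogge and Klapwijk found an excess of
$\sim 10^4$ for epitaxial CoSi$_2$ islands on Si(111), and ascribed
it to tunneling through a barrier whose thickness shrinks with the
contact \cite{smit1}. They later computed a one-dimensional
transmission coefficient for the barrier around a sphere
\cite{smit2}. Since then, the space charge region of a disc has been
approximated analytically \cite{donolato}, the image force has been
treated for spheres and cylinders \cite{vostokov}, and particular
devices have been modeled \cite{rezeq}, including tunneling at the
contact edge \cite{lord}. Others have attributed the excess current
of silicide islands to surface states \cite{tedesco} or to surface
recombination \cite{hao}. To our knowledge, this work has given
neither the size law for tunneling at a flat contact, whose field
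diverges at the edge, nor a limit on the conductance that a narrow
barrier can supply.

In this paper, we obtain both. We enclose the conductance between
two explicit bounds that hold for any coupling to the metal. Their
derivation uses no WKB approximation and no reduction to one
dimension, and it includes the space charge. The bounds fix the
exponent of the tunneling enhancement as a function of size,
temperature and band bending. We then apply the upper bound to the
measurement of Ref.~\onlinecite{smit1}.

As in that work, the Schottky barrier height (SBH) $\Phi_{\rm B}$ is
an input, and the contact is modeled as a disc $D$ of radius $a$ on a
non-degenerate n-type semiconductor, which fills $z>0$. Transport is
coherent, in a parabolic band of mass $m$. Holes, surface charge,
the discreteness of the dopants and the field outside the
semiconductor are left out. Mass anisotropy and the image force will
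be added for the comparison with experiment. Energies are measured
from the bulk band edge in units of $kT$, and lengths in units of
$\lambda=\hbar/\sqrt{mkT}$. With $V_0$ the total band bending and
$B=V_0/kT$, the band edge $U$ obeys
\begin{equation}
\nabla^2U=L_{\rm D}^{-2}\,(1-e^{-U}),
\end{equation}
where $L_{\rm D}$ is the Debye length. We have $U=B$ on $D$,
$\partial_zU=0$ on the free surface and $U\to0$ far away. The
depletion width of a large diode is $l_{\rm c}=L_{\rm D}\sqrt{2B}$.

The wave functions solve $(-\frac12\nabla^2+U)\psi=E\psi$ and vanish
on the free surface. The metal absorbs them through the condition
$\partial_z\psi=-i\kappa\psi$ on $D$. This describes matching to a
metal with a short Fermi wavelength, $\kappa>0$ being the velocity
in the metal in units of $\sqrt{kT/m}$. A scattering state incident
in channel $\nu$, normalized to $\delta(E-E')$, loses the flux
$I_\nu=\kappa\|\psi\|^2$. (Norms refer to $L^2$ of the plane $z=0$,
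restricted to $D$ unless stated otherwise.) The Landauer conductance
and the thermionic (Richardson) conductance are
\begin{align}
G&=\frac{2e^2}{\hbar}\sum_\nu\int_0^\infty\! f(1-f)\,I_\nu\,dE,
\label{eq:G}\\
G_{\rm th}&=\frac{2e^2}{\hbar}\,\frac{\pi a^2}{4\pi^2}\,
e^{E_{\rm F}-B}.
\end{align}
Since $E_{\rm F}<0$, the Fermi factor $f(1-f)$ lies between
$\frac14e^{E_{\rm F}-E}$ and $e^{E_{\rm F}-E}$.

To state the result, define
\begin{align}
h(y)&=\frac2\pi\arccos\frac1{1+y},\\
S&=\max_Y\int_0^1\Big[B\,h(Y/a)-\tfrac12\dot Y^2\Big]dt,
\label{eq:S}
\end{align}
where $Y(t)\ge0$ and $Y(0)=Y(1)=0$. Let
$s=(a/\pi l_{\rm c})^{2/3}$ and $N=B+1$, and let $S_1$ be the value
of $S$ when $B$ is replaced by $B_1=B(1+s)/(1-2s)$. We will prove
that for $s<\frac12$, $a\ge\frac14$ and all $B,\kappa>0$,
\begin{align}
\frac{G}{G_{\rm th}}&\le\sqrt{8\pi}\,\min(\kappa,\kappa^{-1})\,
e^{S_1+3\sqrt{S_1}},\label{eq:upper}\\
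\frac{G}{G_{\rm th}}&\ge
\frac{\kappa\;e^{S}}{130\,Na^2\,(\kappa+14\sqrt N)^2}.
\label{eq:lower}
\end{align}
Moreover, $S\le S_1\le(B_1/B)^{4/3}S$. At fixed $\kappa$, therefore,
$\ln(G/G_{\rm th})/S\to1$ whenever $a/l_{\rm c}\to0$ and
$S/\ln(2+Na)\to\infty$.

We first evaluate $S$. Because $h$ is concave, the maximizer is the
solution of $-\ddot Y=(B/a)h'(Y/a)$. Write $Y=a(\sec\varphi-1)$, so
that $h=2\varphi/\pi$, and call the turning angle $\alpha$. The
first integral is $\frac12\dot Y^2+Bh=2B\alpha/\pi$. Averaging it
over $t$ gives $S+2K=2B\alpha/\pi$, where $K=\frac12\int\dot Y^2dt$.
Expressing the duration of the loop and $K$ as integrals over
$\varphi$, we find
\begin{align}
\sqrt{\frac\theta\pi}&=\int_0^\alpha
\frac{\sec\varphi\tan\varphi}{\sqrt{\alpha-\varphi}}\,d\varphi,
\label{eq:alpha}\\
\frac SB&=\frac{2\alpha}\pi-\frac4{\sqrt{\pi\theta}}\int_0^\alpha\!
\sqrt{\alpha-\varphi}\,\sec\varphi\tan\varphi\,d\varphi.
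\label{eq:param}
\end{align}
Here $\theta=B/a^2$, or $\hbar^2V_0/[ma^2(kT)^2]$ in ordinary units.
The right side of Eq.~(\ref{eq:alpha}) increases from $0$ to
$\infty$ on $0<\alpha<\pi/2$, so $\alpha$ is unique. Thus $S/B$ is
one universal function of $\theta$.

For $\theta\ll1$ we may replace $\sec\varphi\tan\varphi$ by
$\varphi$. Then $\alpha=(9\theta/16\pi)^{1/3}$ and
$S=\frac35(2B\alpha/\pi)$. In ordinary units this is the edge law
\begin{equation}
S\simeq\frac35\left[\frac{9\,\hbar^2V_0^4}
{2\pi^4\,m\,a^2\,(kT)^5}\right]^{1/3}.
\label{eq:edge}
\end{equation}
For a sphere $h(y)$ would be $y/(1+y)$, and Eq.~(\ref{eq:S}) would
give $S\simeq B\theta/24\propto a^{-2}$. The exponent of a flat
contact is larger by a factor $\approx5\,\theta^{-2/3}$. In a
thermionic analysis it appears as a lowering of the SBH by $kTS$,
proportional to $(aT)^{-2/3}$ at fixed $V_0$. For $\theta\gg1$ the
integrals are dominated by $\varphi$ near $\pi/2$, where
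$\sec\varphi\tan\varphi\simeq(\pi/2-\varphi)^{-2}$. This gives
$B-S\simeq3B(2/\theta)^{1/3}\propto a^{2/3}$.

We will also need a bound on $K$. From
$y\,h'(y)=(2/\pi)\cos\varphi\tan(\varphi/2)\le h/2$ we get
$2K=-\int Y\ddot Y\,dt\le(S+K)/2$, that is,
\begin{equation}
K\le S/3.
\label{eq:virial}
\end{equation}
Hence $d\ln S/d\ln B=(S+K)/S\le\frac43$, which proves the estimate
for $S_1$ quoted above.

Note that these results have relatives in other problems. The
balance between activation and tunneling is that of thermionic-field
emission in planar diodes \cite{padovani}. Square-root barriers at
the edge of a sheet, and power-law barriers in general, are known to
change the exponent of cold field emission \cite{wang,power}. The
limit $\theta\gg1$ is the Gamow peak of a Coulomb barrier. What is
new here is the law for the Schottky disc, and the proof that it
governs the full three-dimensional conductance.

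The proof starts with the barrier. Extend $U$ evenly to $z<0$ and
let $W=B-U$ be the drop below the barrier top. Without space charge
the drop is that of the classical charged disc \cite{jackson},
$W_0=B\,h(A/a-1)$, where in cylindrical coordinates
\begin{equation}
A(\rho,z)=\tfrac12\sum_\pm\sqrt{(\rho\pm a)^2+z^2}.
\end{equation}
The function $A$ increases with $\rho$ and $|z|$ and satisfies
$|\nabla A|\le1$. It equals $a$ on $D$ and $\rho$ on the free
surface. With space charge,
\begin{equation}
W_0\le W\le\frac{B_1}{B}\,W_0,\qquad \partial_zU\le0\ \ (z>0).
\label{eq:sandwich}
\end{equation}
The first inequality, together with $U\ge0$, is the maximum
principle. For the second, consider
$U_-=B-(B_1/B)W_0+Bz^2/l_{\rm c}^2$ in the slab
$|z|<l_{\rm c}\sqrt s$. Away from $D$ we have
$\nabla^2U_-=L_{\rm D}^{-2}\ge\nabla^2U$, and on $D$ we have
$U_-=U$. Since $1-W_0/B\le2a/\pi|z|$, on the faces of the slab
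$U_-\le B-B_1(1-2s)+Bs=0$. Also $U_-\le0$ for $\rho\to\infty$. So
$U\ge U_-$ in the slab, while outside it $(B_1/B)W_0\ge B\ge W$. For
the third inequality, compare $U$ with its mirror image in a plane
$z=z_0>0$. The two agree on that plane, and the image equals $B\ge U$
on the mirrored disc. The image therefore dominates $U$ for $z>z_0$,
which gives $\partial_zU\le0$ at $z_0$. The same argument applies to
$B-W_0$.

Next we eliminate the metal, by a passivity argument like those used
to limit optical absorption \cite{miller}. Let $\psi_{\rm D}$ have
the same incident wave as $\psi$ but vanish on the whole plane, and
put $j=\partial_z\psi_{\rm D}$ at $z=0$. The difference
$\chi=\psi-\psi_{\rm D}$ is outgoing, so its flux into the
semiconductor is not negative:
\[
0\le{\rm Im}\!\int_D\chi^*\partial_z\chi
=-\kappa\|\psi\|^2-{\rm Im}\!\int_D\psi^*j .
\]
Hence $\kappa\|\psi\|\le\|j\|$. If we compare instead with the state
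$\psi_{\rm N}$ that has $\partial_z\psi_{\rm N}=0$ on $D$, the same
flux condition reads
$\|\psi\|^2\le{\rm Re}\int_D\psi_{\rm N}^*\psi$. Together,
\begin{equation}
I_\nu\le\|j\|^2/\kappa,\qquad I_\nu\le\kappa\|\psi_{\rm N}\|^2.
\label{eq:passive}
\end{equation}

The thermal sums of these quantities are heat kernels. A function of
$z$ that vanishes at $z=0$, once divided by $z$, is an $s$-wave in an
auxiliary three-dimensional space with coordinate
$\boldsymbol\zeta$, $z=|\boldsymbol\zeta|$. Completeness of the
states $\psi_{\rm D}$ thus gives, for $\mathbf x,\mathbf x'\in D$,
\begin{equation}
\sum_\nu\int e^{-\tau E}j(\mathbf x)j^*(\mathbf x')\,dE
=4\pi P_\tau(\mathbf x,\mathbf x'),
\label{eq:kernel}
\end{equation}
where $P_\tau$ is the kernel of
$\exp[\tau(\frac12\nabla^2-U)]$ in \emph{five} dimensions. By the
Feynman-Kac formula \cite{simon},
$P_1(\mathbf x,\mathbf x)=(2\pi)^{-5/2}e^{-B}\Gamma(\mathbf x)$ with
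\begin{equation}
\Gamma(\mathbf x)=\Big\langle\exp\int_0^1
W(\mathbf x+\mathbf b_t)\,dt\Big\rangle .
\end{equation}
The average is over Brownian bridges
$\mathbf b=(b_1,b_2,\boldsymbol\zeta)$ from the origin to itself,
each component having variance $t(1-t)$. For $\psi_{\rm N}$, making
the free surface reflecting can only increase the kernel. Its
diagonal is then $2(2\pi)^{-3/2}e^{-B}\Gamma'$, where $\Gamma'$ is
defined like $\Gamma$ with a one-component $\zeta$. Inserting
Eq.~(\ref{eq:passive}) in Eq.~(\ref{eq:G}), we obtain
\begin{equation}
G/G_{\rm th}\le\sqrt{8\pi}\,
\min\big(\Gamma_{\rm av}/\kappa,\ \kappa\,\Gamma'_{\rm av}\big),
\label{eq:Gamma}
\end{equation}
where ``av'' denotes the average over $D$. Any bound states would
only add to the kernels, so this step does not require $U\ge0$.

To estimate $\Gamma$ we use Gaussian concentration \cite{ledoux}. If
a functional $F$ changes by at most
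$L(\int|\dot{\mathbf q}|^2dt)^{1/2}$ when any loop $\mathbf q$ is
added to $\mathbf b$, then
\begin{equation}
\ln\langle e^F\rangle\le\langle F\rangle+L^2/2.
\label{eq:herbst}
\end{equation}
Let $Y$ and $K$ now belong to $B_1$, and put $p=-\ddot Y\ge0$. For
$\mathbf x\in D$, Eq.~(\ref{eq:sandwich}) and the concavity of $h$
give
\[
W(\mathbf x+\mathbf b)\le B_1h(|\mathbf b|/a)
\le B_1h(Y/a)+p\,(|\mathbf b|-Y).
\]
We have $\int B_1h\,dt=S_1+K$ and $\int pY\,dt=2K$. An integration by
parts shows that $F=\int p\,|\mathbf b|\,dt$ has $L^2=2K$. Therefore
\[
\ln\Gamma\le S_1+\sqrt5\int_0^1p\,\sqrt{t(1-t)}\,dt .
\]
By Eq.~(\ref{eq:virial}),
\begin{align*}
\int p\,dt&=2\sqrt{2(S_1+2K)}\le2\sqrt{10S_1/3},\\
\int p\,t(1-t)\,dt&=\int(1-2t)\dot Y\,dt\le\sqrt{2S_1/9}.
\end{align*}
The Cauchy-Schwarz inequality then yields
$\ln\Gamma\le S_1+3\sqrt{S_1}$. The same steps apply to $\Gamma'$,
and Eq.~(\ref{eq:upper}) follows.

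For the lower bound we must show that the metal does not reflect too
much. Take a real Lipschitz function $g$ supported in $D$. Let
$\Lambda g$ be the normal derivative at $z=0$ of the outgoing
solution with boundary values $g$. Green's identity for this solution
and $\chi$ gives $\int_Dg\,j=-\int_D\psi\,(i\kappa g+\Lambda g)$, so
\begin{equation}
I_\nu\ge\frac{\kappa\,|\int_Dg\,j|^2}
{(\kappa\|g\|+\|\Lambda g\|)^2}.
\label{eq:test}
\end{equation}
We control $\Lambda$ with a Rellich identity, a method known from
rough-surface scattering \cite{cwm}. In this step $\|\Lambda g\|$ is
taken over the whole plane. Let $u$ be the decaying solution with
boundary values $g$ at the energy $E+i\eta$, $\eta>0$, and set
\[
R(z)=\int\big[|\partial_zu|^2-|\nabla_\parallel u|^2
+2(E-U)|u|^2\big]d^2\rho .
\]
The Schr\"odinger equation and $\partial_zU\le0$ imply
$R'\ge-4\eta\int|u||\partial_zu|\,d^2\rho$. As $R(\infty)=0$, it
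follows that $R(0)\le4\eta\|u\|_V\|\nabla u\|_V$, where $V$ marks
norms over the half-space. With $M=\|g\|\|\Lambda g\|$, the imaginary
and real parts of Green's formula give $2\eta\|u\|_V^2\le M$ and
$\|\nabla u\|_V^2\le2E\|u\|_V^2+M$. Thus
$R(0)\le2M\sqrt{2(E+\eta)}$. On the other hand,
$R(0)=\|\Lambda g\|^2-\|\nabla g\|^2+2(E-B)\|g\|^2$. Completing the
square and letting $\eta\to0$, we find
\begin{equation}
\|\Lambda g\|\le\sqrt{2E}\,\|g\|+\sqrt{\|\nabla g\|^2+2B\|g\|^2}.
\label{eq:dtn}
\end{equation}
We choose $g=1-r^2/\ell^2$ on a disc $r<\ell=1/(4\sqrt N)$ that
touches the edge of $D$ from inside. Then
$(\int g)^2=\frac34\pi\ell^2\|g\|^2$ and
$\|\nabla g\|^2=96N\|g\|^2$, so that
$\|\Lambda g\|\le(\sqrt{2E}+10\sqrt N)\|g\|$.

It remains to bound the kernel from below. In five dimensions
$\nabla^2W_0=(2/z)\partial_zW_0\ge0$ for $\boldsymbol\zeta\ne0$. The
set $\boldsymbol\zeta=0$ has codimension three and $W_0$ is bounded
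and continuous, so $W_0$ is subharmonic everywhere. Hence
$\langle W_0(\mathbf y+\mathbf b_t)\rangle\ge W_0(\mathbf y)$ at any
point $\mathbf y$. Write the paths in the Feynman-Kac formula as
$\mathbf y(t)+\mathbf b_t$, with $\mathbf y(t)$ any fixed path from
$\mathbf x$ to $\mathbf x'$. This introduces the weight
$\exp(-\frac12\int|\dot{\mathbf y}|^2dt
-\int\dot{\mathbf y}\cdot d\mathbf b)$, in which the last term has
zero mean. Jensen's inequality now gives
\[
P_1(\mathbf x,\mathbf x')\ge\frac{e^{-B}}{(2\pi)^{5/2}}
\exp\int_0^1\Big[W_0(\mathbf y)-\tfrac12|\dot{\mathbf y}|^2\Big]dt .
\]
For $\mathbf x,\mathbf x'$ in the support of $g$, let $\mathbf y$ go
straight to the touching point in a time $t_0=1/(4N)$. Let it then
perform the optimal loop of Eq.~(\ref{eq:S}), radially outward along
the surface, in a time $1-2t_0$, and go straight to $\mathbf x'$. The
integral is at least
\[
(1-2t_0)(S+K)-\frac K{1-2t_0}-\frac{4\ell^2}{t_0}\ge S-4t_0S-1,
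\]
where Eq.~(\ref{eq:virial}) was used. Since $S\le B$, this exceeds
$S-2$.

Define $Z(\tau)=\sum_\nu\int e^{-\tau E}|\int_Dg\,j|^2dE$. By
Eq.~(\ref{eq:kernel}) and $U\ge0$,
\begin{align*}
Z(1)&\ge4\pi(2\pi)^{-5/2}e^{S-B-2}\,({\textstyle\int} g)^2,\\
Z(\tfrac12)&\le4\pi\,\pi^{-5/2}\,({\textstyle\int} g)^2 .
\end{align*}
The mean energy $\bar E$ under the weights in $Z(1)$ therefore obeys
$e^{\bar E/2}\le Z(\frac12)/Z(1)\le2^{5/2}e^{B+2}$, so
$\bar E\le8N$. The function $(\kappa+\sqrt{2E}+10\sqrt N)^{-2}$ is
convex and decreasing in $E$, and its mean is thus at least
$(\kappa+14\sqrt N)^{-2}$. Inserting Eq.~(\ref{eq:test}) in
Eq.~(\ref{eq:G}) gives Eq.~(\ref{eq:lower}), with the constant
$3\sqrt{8\pi}\,e^{-2}/256>1/130$. This completes the proof.

We now turn to the measurement in Ref.~\onlinecite{smit1}. For an
island of $810$~nm$^2$ ($a=16.06$~nm) on $10\,\Omega$cm silicon, the
specific contact resistance was $1\cdot10^{-2}\,\Omega$cm$^2$. We
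take $\Phi_{\rm B}=0.67$~eV, $T=300$~K, a donor density of
$4.5\cdot10^{14}$~cm$^{-3}$ and $\epsilon=11.7\,\epsilon_0$. Then
$V_0=0.385$~eV, $l_{\rm c}=1.05\,\mu$m, $s=0.029$ and $B_1=16.25$.
The masses $m_t=0.19\,m_0$ and $m_l=0.92\,m_0$ give a thermionic
resistance of $2\cdot10^2\,\Omega$cm$^2$, so the measured
$G/G_{\rm th}$ is $2\cdot10^4$. Here $S\approx3$, which is too small
for Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) to be close to each
other. We therefore estimate Eq.~(\ref{eq:Gamma}) directly, in
ordinary units of length.

A linear change of coordinates that preserves the plane $z=0$ makes
each valley isotropic with mass $m_t$, for which $\lambda=3.94$~nm.
Equation~(\ref{eq:Gamma}) then still holds, with the path in real
space displaced from $\mathbf x$ by
\[
\mathbf w=\lambda\,\big(0.530\,b_1+0.436\,|\boldsymbol\zeta|,\
b_2,\ 0.858\,|\boldsymbol\zeta|\big).
\]
These numbers are the Cholesky factor of the inverse mass tensor, in
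units of $1/m_t$. Up to a rotation about the normal, they are the
same for all six valleys of Si(111). The map from $\mathbf b$ to
$\mathbf w$ has Lipschitz constant $\lambda$. Let a bar denote the
average over both $\mathbf b$ and $t$. From
$\overline{|\boldsymbol\zeta|}=\sqrt{\pi/8}$ and
$\overline{b_i^2}=\frac16$ we get
$|\overline{\mathbf w_\parallel}|<1.1$~nm and
$\overline{|\mathbf w|^2}<\sigma^2$, with $\sigma=3.25$~nm. Both
moments are smaller for $\Gamma'$.

Put $\rho_1=|\mathbf x+\overline{\mathbf w_\parallel}|$. Along the
paths, $\bar\rho\ge\rho_1$ and
$\overline{\rho^2+z^2}\le\rho_1^2+\sigma^2$. Moreover,
\[
\bar A\le\tfrac12\sum_\pm
\big(a^2+\overline{\rho^2+z^2}\pm2a\bar\rho\big)^{1/2},
\]
and the right side decreases with $\bar\rho$. Hence
$\bar A\le A(\rho_1,\sigma)$. Now bound $B_1h(A/a-1)$ by its tangent
at a fixed $A_0$, with slope $c$. Equation~(\ref{eq:herbst}) applies
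with $L=c\lambda/\sqrt{12}$ and gives
\begin{multline}
\ln\Gamma\le B_1h(A_0/a-1)\\
+c\,[A(\rho_1,\sigma)-A_0]+c^2\lambda^2/24 .
\label{eq:direct}
\end{multline}
For $A_0=19$~nm the first term is $5.835$, $c=0.861$~nm$^{-1}$, and
the last term is $0.479$. Everywhere on the disc
$A(\rho_1,\sigma)<18.41$~nm, so $\ln\Gamma<5.81$. On the inner three
quarters of its area $A(\rho_1,\sigma)<17.33$~nm, so
$\ln\Gamma<4.88$. Thus $\Gamma_{\rm av}$ and $\Gamma'_{\rm av}$ are
below $185$, and for every $\kappa$
\begin{equation}
G/G_{\rm th}<185\sqrt{8\pi}<10^3 .
\label{eq:number}
\end{equation}

The image force does not close this gap. Add to $U$ any bounded,
short-ranged correction that is nowhere more attractive than the
image potential $-e^2/16\pi\epsilon z$ of an infinite metal plane.
The exponent in $\Gamma$ grows by at most
$\xi\int_0^1dt/|\boldsymbol\zeta|$, where
$\xi=e^2/(16\pi\epsilon kT\cdot0.858\lambda)=0.352$. The modulus
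$|\boldsymbol\zeta|$ is a standard Brownian excursion, for which
$\int_0^1dt/|\boldsymbol\zeta|$ has the same distribution as
$2\max_t|\boldsymbol\zeta|$ \cite{biane}. The latter has mean
$\sqrt{2\pi}$ and $L=1$. By H\"older's inequality and
Eq.~(\ref{eq:herbst}), the right side of Eq.~(\ref{eq:direct})
increases by at most
$\xi\sqrt{2\pi}+\xi^2/2+\xi c\lambda/\sqrt{12}<1.3$. Hence
$G/G_{\rm th}<3.5\cdot10^3/\kappa$. A typical metallic velocity of
$10^6$~m/s corresponds to $\kappa=7.5$, and then $G/G_{\rm th}<500$.

In both cases the model requires a contact resistance above
$0.2\,\Omega$cm$^2$, twenty times the measured value. The real
islands are faceted and partly buried, and our bound does not cover
that geometry. It does show that the explanation needs something
beyond the narrow barrier of a disc. Candidates are the facets and
corners, a nearby dopant \cite{smit2}, inelastic tunneling, and the
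surface mechanisms of Refs.~\onlinecite{tedesco,hao}.

Finally, we mention two further consequences. First, the observed
\emph{trend} with size \cite{smit1} is exact in the limit of large
$\kappa$ and negligible space charge. Since $g$ is arbitrary,
Eqs.~(\ref{eq:passive}) and (\ref{eq:test}) give
$\kappa I_\nu\to\|j\|^2$ as $\kappa\to\infty$. For Boltzmann
statistics, dominated convergence then yields
$\kappa G/G_{\rm th}\to\sqrt{8\pi}\,\Gamma_{\rm av}$. The level
surfaces of $W_0$ are spheroids around $D$, so $W_0$ increases along
every ray leaving $D$. Shrinking the disc is equivalent to stretching
all paths along such rays. The conductance per unit area therefore
increases strictly as $a$ decreases.

Second, the exponent $-2/3$ is not special to the circle. Let a flat
contact be a union of discs of radius $a$, and let $a'$ be the radius
of its circumscribed circle. By the maximum principle, its drop $W$
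is at most that of each inner disc and at least that of the outer
one. The proofs above then give Eq.~(\ref{eq:upper}) with radius $a$
and Eq.~(\ref{eq:lower}) with radius $a'$, where $G_{\rm th}$ refers
to the actual area. In the regime of Eq.~(\ref{eq:edge}), every
smooth flat contact thus follows the same power of its size, up to a
bounded shape factor.

In conclusion, we have bounded the conductance of a small Schottky
contact from above and from below and determined its tunneling
exponent. The exponent is a universal function of
$\hbar^2V_0/[ma^2(kT)^2]$, and its onset follows the edge law
$a^{-2/3}$. The bounds confirm that a smaller contact has a more
transparent barrier, and they limit how much can be gained in this
way. The predicted $(aT)^{-2/3}$ dependence of the apparent barrier
lowering offers a way to distinguish edge tunneling from surface
leakage.

\end{document}
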